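\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ds}{\mathcal{D}}
\newcommand{\Fs}{\mathcal{F}}

\title[Square-root diffusions with measurable drift]{Square-root and Wright--Fisher diffusions with measurable drift: a sharp criterion for uniqueness in law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the system $\dd X^i=b_i(t,X)\,\dd t+\sqrt{2X^i}\,\dd W^i$ in the orthant $\R_+^d$, where the drift is bounded, measurable, and satisfies $b_i\geq\kappa_i>0$ near the face $\{x_i=0\}$. For continuous time-independent drifts, uniqueness in law is a theorem of Athreya, Barlow, Bass and Perkins. We determine when continuity can be dropped. Uniqueness from interior points holds for all such drifts if and only if $\kappa_i+\kappa_j\geq1$ for all $i\neq j$. The same criterion applies to time-independent drifts if $d\geq3$, whereas for these drifts uniqueness always holds if $d\leq2$. The time-independent classification carries over to multi-type Wright--Fisher diffusions.
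\end{abstract}

\maketitle

\section{Introduction}

In a large population, the abundance of a rare type fluctuates with a variance proportional to that abundance. This leads to square-root diffusions for branching populations and to Wright--Fisher diffusions for populations of constant size. Immigration and mutation bring lost types back and appear as a drift pointing into the state space. If their rates depend on the composition of the population, on an environment, or on a feedback control, this drift need not be continuous. One then wants to know whether it still determines the law of the process.

For a non-degenerate diffusion, Girsanov's theorem removes any bounded measurable drift. At the boundary of a square-root diffusion this fails, because drift and noise have the same scaling there. Athreya, Barlow, Bass and Perkins \cite{ABBP} proved uniqueness in law for continuous drifts that point strictly inward. Bass and Perkins \cite{BP} treated H\"older drifts that point weakly inward. For measurable coefficients, regularity estimates were obtained in \cite{ZD}. Uniqueness follows from Girsanov's theorem when the inward drift is strong enough to keep the process off the boundary, and this is how feedback controls are handled in \cite{BCCD}. To our knowledge, it has remained open whether a strictly inward measurable drift determines the law when the boundary is accessible.

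We answer this question in three steps. First, we show that the faces of the orthant cause no loss of uniqueness: the law is determined until two coordinates vanish together. Second, we show that a corner causes no loss either in the time-independent planar case. Third, in all other cases in which the lower bounds on the drift allow a corner to be reached, we construct a drift with two solutions of different laws. The construction embeds an infinite tree of votes in the excursions from the corner. The outcome at the root remembers a boundary condition imposed at infinite depth.

Section~\ref{sec:main} states the results and compares them with earlier work. Section~\ref{sec:hier} explains and defines the drift of the counterexample, which is analysed in Section~\ref{sec:non}. The uniqueness statements and the Wright--Fisher case are proved in Section~\ref{sec:uniq}.

\subsection{Notation}
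We write $\R_+=[0,\infty)$ and $|x|=x_1+\dots+x_d$ for $x\in\R_+^d$. A point of $\R_+^d$ is a \emph{corner} if at least two of its coordinates vanish, and \emph{interior} if none does. For a stopping time $\sigma$, the symbols $\P_\sigma$ and $\E_\sigma$ denote conditioning on $\Fs_\sigma$. Positive constants $c,C$ may change from line to line. In Sections~\ref{sec:par}--\ref{sec:open} they depend only on $\kappa_1$ and $\kappa_2$.

\section{Model and main results}\label{sec:main}

Let $W$ be a $d$-dimensional Brownian motion. We consider $\R_+^d$-valued weak solutions of
\begin{equation}\label{sde}
\dd X^i_t=b_i(t,X_t)\,\dd t+\sqrt{2X^i_t}\,\dd W^i_t,\qquad i=1,\dots,d.
\end{equation}
For $\kappa\in(0,\infty)^d$, let $\Ds(\kappa)$ be the set of bounded Borel maps $b:\R_+\times\R_+^d\to\R^d$ such that, for some $\varepsilon>0$,
\begin{equation}\label{inward}
b_i(t,x)\geq\kappa_i\quad\text{whenever }x_i\leq\varepsilon.
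\end{equation}
Solutions exist for every $b\in\Ds(\kappa)$; see Lemma~\ref{lem:stab}. Uniqueness turns out to depend on the condition
\begin{equation}\label{crit}
\kappa_i+\kappa_j\geq1\quad\text{for all }i\neq j\qquad\textit{(inaccessible corners)},
\end{equation}
which is void for $d=1$.

\subsection{Statement of the results}

\begin{theo}[Uniqueness up to the corners]\label{thm:face}
Let $b\in\Ds(\kappa)$. All solutions of \eqref{sde} with a given starting point have the same law up to the first visit to a corner. If \eqref{crit} holds and the starting point is not a corner, then no corner is visited and the solution is unique in law.
\end{theo}

\begin{theo}[The time-independent planar case]\label{thm:plane}
Let $d=2$ and let $b\in\Ds(\kappa)$ be independent of time. Then uniqueness in law holds from every starting point.
\end{theo}

These theorems are proved in Sections~\ref{sec:face} and~\ref{sec:plane}. Our main result, proved in Section~\ref{sec:non}, shows that their restrictions on $\kappa$ and $d$ are necessary.

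\begin{theo}[Non-uniqueness]\label{thm:non}
Let $d\geq2$ and $\kappa_1+\kappa_2<1$. There are $b\in\Ds(\kappa)$ and an interior starting point for which \eqref{sde} has two solutions with different laws. Each $b_i$ takes at most two values. If $d\geq3$, then $b$ can be chosen independent of time.
\end{theo}

Together, the three theorems give the following classification.

\begin{coro}[Criterion for uniqueness]\label{cor:crit}
Uniqueness in law from every interior point holds
\begin{enumerate}
\item for all $b\in\Ds(\kappa)$ if and only if \eqref{crit} holds;
\item for all time-independent $b\in\Ds(\kappa)$ if and only if $d\leq2$ or \eqref{crit} holds.
\end{enumerate}
\end{coro}

A Wright--Fisher diffusion with $K\geq2$ types and drift $\beta$ is a continuous semimartingale $p$ in $\{p\in\R_+^K:|p|=1\}$ with drift $\beta(p)$ and covariations $\dd\langle p_i,p_j\rangle=2p_i(\delta_{ij}-p_j)\,\dd t$. Given $\kappa\in(0,\infty)^K$, call $\beta$ \emph{admissible} if it is bounded and Borel, $\sum_i\beta_i=0$, and $\beta_i\geq\kappa_i$ near $\{p_i=0\}$. Thus $\kappa_i$ is a lower bound for the scaled mutation rate towards type $i$ when that type is rare.

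\begin{coro}[Wright--Fisher diffusions]\label{cor:wf}
Uniqueness in law from every interior point holds for all admissible $\beta$ if and only if $K\leq3$ or \eqref{crit} holds.
\end{coro}

The proof is in Section~\ref{sec:wf}.

\begin{remark}[On the upper bound for the drift]
The criterion refers to the whole class $\Ds(\kappa)$, in which no upper bound is prescribed. The drift in Theorem~\ref{thm:non} has a large supremum. We do not know whether the supremum can be taken small.
\end{remark}

\subsection{Related results}

\subsubsection{Degenerate diffusions}
For Lipschitz drifts, \eqref{sde} has pathwise unique solutions by \cite{YW}. Wright--Fisher diffusions with regular drift were treated in \cite{Eth}, and a H\"older theory on manifolds with corners is developed in \cite{EM}. The theorems of \cite{ABBP,BP} also allow variable branching rates. They are proved by perturbing the equation with constant coefficients, and so require the oscillation of $b$ near a boundary point to be small. An example in \cite{ABBP} shows that uniqueness may fail for a continuous drift that vanishes on the boundary. In that example one solution stays at zero. This cannot happen under \eqref{inward}, where every solution spends zero time on the boundary.

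For general measurable drifts, the Girsanov argument applies when $\kappa_i\geq1$ for all $i$. For equal $\kappa_i$ and $d\geq3$, Corollary~\ref{cor:crit} shows that the exact threshold is $1/2$.

\subsubsection{Non-degenerate diffusions}
For uniformly elliptic operators with measurable time-independent second-order coefficients, uniqueness holds in dimensions one and two \cite{SV}. It fails in higher dimensions, by the examples of Nadirashvili \cite{Nad} and Safonov \cite{Saf}. The same division by dimension appears in Corollary~\ref{cor:crit}(2), although here the diffusion matrix is fixed and only a bounded drift is irregular.

Our proof of Theorem~\ref{thm:plane} follows the approach to isolated singularities in \cite{BaPa,CEF,Kr92}. It uses the iteration behind the Carleson estimate of \cite{CFMS}. The use of distribution functions in Theorem~\ref{thm:face} is an analytic form of Siegmund duality \cite{Sie}. The bistable recursion behind Theorem~\ref{thm:non} is of the kind used by Moore and Shannon \cite{MS} to build reliable circuits. See \cite{MSS} for such recursions in cooperative branching.

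\section{A hierarchical picture of the corner}\label{sec:hier}

In this section and the next, $\kappa_1,\kappa_2>0$ are fixed with $\bar\kappa=\kappa_1+\kappa_2<1$. We construct the counterexample for the system
\begin{equation}\label{uvy}
\dd U=b_1(U,V,Y)\,\dd t+\sqrt{2U}\,\dd W^1,\qquad
\dd V=b_2(U,V,Y)\,\dd t+\sqrt{2V}\,\dd W^2,
\end{equation}
where $(W^1,W^2,Y)$ is a three-dimensional Brownian motion. For $a\in\R$ and $\rho>0$, the process
\begin{equation}\label{scaling}
\big(\rho^{-2}U_{\rho^2t},\ \rho^{-2}V_{\rho^2t},\ \rho^{-1}(Y_{\rho^2t}-a)\big)_{t\geq0}
\end{equation}
solves a system of the same form, with the same values of the drift.

\subsection{The mechanism}
This subsection gives only intuition. Think of $U$ as a signal and of $V$ as a lock. The $y$-axis carries nested intervals, called cells. A cell sends a signal, by pushing $U$ up, if $Y$ reaches its amplifier while $V$ is small.

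On the way to the amplifier, $Y$ must cross two narrow windows. The lock is pushed up, and stays up, unless $U$ is small at the entrance of each window and large at its exit. Ordinary fluctuations are too slow to produce such a rise. In each window, the signal must therefore come from one of many smaller cells placed there. These can act only when $(U,V)$ is very close to the origin. Since $\bar\kappa<1$, they get many opportunities.

If the smaller cells signal with probability $q$, the larger one then signals with probability roughly $\theta\min(1,Mq)^2$, where $\theta M$ is large. This map has a stable fixed point at zero and a stable positive one. The two solutions correspond to these fixed points.

\subsection{Cells and the drift}
We use three negative powers of two, $r\ll s\ll w\ll1$, and a large number $B$. They are chosen in Section~\ref{sec:par}. Put $J=[-1,11]$ and $J^*=(-3,12)$.

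\begin{defi}[Cells]
A cell of generation $n$ has a centre $a\in\R$. Its \emph{local coordinates} are given by \eqref{scaling} with $\rho=r^n$. The root has generation $0$ and centre $0$. The children of a cell $Q$ belong to the next generation. In the local coordinates of $Q$, their centres are the points of $s\Z$ within distance $w$ of some $z\in\{0,4\}$. The intervals $[z-3w,z+3w]$ are the \emph{windows} of $Q$.
\end{defi}

\begin{defi}[Hierarchical drift]\label{def:drift}
Every cell carries the following sets of points $(u,v,y)$, written in its local coordinates, with $z\in\{0,4\}$.
\begin{itemize}
\item[(a)] Entrance gates: $y\in[z-3w,z-2w]$, $u\geq1$, $v\leq8$.
\item[(b)] Exit gates: $y\in[z+2w,z+3w]$, $u\leq2$, $v\leq8$.
\item[(c)] Rear gate: $y\in[10,11]$, $v\leq8$.
\item[(d)] Seal: $y\in J$, $4\leq v\leq8$.
\item[(e)] Amplifier: $y\in[8,9]$, $v\leq1$, $u\leq4r^{-2}$.
\end{itemize}
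Let $A_1$ be the union of all amplifiers and $A_2$ the union of all gates and seals. Set $b_i=\kappa_i+B\1_{A_i}$ for $i=1,2$. The drift $b^{n,-}$ is defined in the same way using only generations $0,\dots,n$. The drift $b^{n,+}$ uses in addition the amplifiers of generation $n+1$.
\end{defi}

Both $b^{n,-}$ and $b^{n,+}$ agree with $b$ on $\{v>8r^{2n+2}\}$.

In the local coordinates of a cell $Q$, the intervals $a+rJ^*$ around the centres of its children are disjoint. They lie within distance $3w/2$ of $\{0,4\}$. We will often use two consequences, valid in these coordinates while $Y\in J^*$.
\begin{itemize}
\item[(O1)] Apart from the sets of $Q$ and its descendants, the process can meet only the seals of the ancestors of $Q$. These lie in $\{v\geq4r^{-2}\}$.
\item[(O2)] The sets of proper descendants of $Q$ are met only while $Y$ lies in one of the intervals $a+rJ$. The amplifiers of the children lie in $\{u\leq4\}$, and those of later descendants in $\{u\leq4r^2\}$. The gates and seals of proper descendants lie in $\{v\leq8r^2\}$.
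\end{itemize}

We say that $Q$ is \emph{open} when $Y\in[8,9]$ and $V\leq1$. A \emph{visit} to $Q$ starts at a stopping time with $Y\in\{-1,11\}$ and ends when $Y$ leaves $J^*$. Its mean duration is at least $14$. At any stopping time, its mean remaining duration is at most $57$. Successive visits are obtained by waiting, after each visit, until $Y$ returns to $J$.

\section{Properties of the hierarchical drift and proof of non-uniqueness}\label{sec:non}

\subsection{First properties of square-root processes}
A \emph{square-root process} is a non-negative process $Z$ with $\dd Z=\gamma_t\,\dd t+\sqrt{2Z}\,\dd W$, where $\gamma$ is bounded and progressively measurable. We use the following standard facts.

\begin{itemize}
\item[(F1)] For a constant drift $\gamma>0$ there is a unique strong solution. If it starts at $0$, then $Z_t/t$ has the Gamma law with parameter $\gamma$. If $\gamma\geq1$ and $Z_0>0$, it never vanishes. Two square-root processes with the same noise and with ordered drifts and initial values stay ordered, provided one drift is constant \cite[Chs.~IV and VI]{IW}.
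\item[(F2)] Suppose an It\^o process in $\R^d$ has bounded coefficients and uniformly non-degenerate diffusion until its exit time $\tau$ from a bounded domain. Then $\E\int_0^{\tau\wedge T}|f(t,X_t)|\,\dd t\leq C\|f\|_{L^{d+1}}$ \cite[Ch.~2]{Kr}.
\item[(F3)] For a martingale problem, uniqueness of one-dimensional marginals from all initial conditions implies uniqueness in law. If the coefficients agree near each point of an open set with those of a well-posed problem, the law is unique up to the exit from that set. If solutions exist for all initial laws, a stopped solution can be continued to a solution. See \cite[Ch.~6]{SV} and \cite[Sects.~4.4--4.6]{EK}.
\end{itemize}

The first lemma bounds the drift spent at low levels, however large the drift is.

\begin{lemma}\label{lem:low}
Let $L>0$ and $R>1$. Let $Z$ be a square-root process with $\gamma\geq0$ on $\{Z\leq LR\}$. For stopping times $\sigma\leq\tau$,
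\[
\E_\sigma\int_\sigma^\tau\gamma_t\1_{\{Z_t\leq L\}}\,\dd t\leq LR+\frac{\E_\sigma[\tau-\sigma]}{\log R}.
\]
\end{lemma}

\begin{proof}
Let $\psi(0)=0$. Let $\psi'$ equal $1$ on $[0,L]$, equal $1-\log(x/L)/\log R$ on $[L,LR]$, and vanish beyond. Then $0\leq\psi\leq LR$ and $x\psi''(x)\geq-1/\log R$. Apply It\^o's formula to $\psi(Z)$.
\end{proof}

\begin{lemma}[Stability and existence]\label{lem:stab}
Let $b^n$ be uniformly bounded, satisfy \eqref{inward} with a common $\varepsilon$, and converge almost everywhere to $b\in\Ds(\kappa)$. Solutions for $b^n$ with a common initial law are tight, and every limit point is a solution for $b$. Solutions exist for all $b\in\Ds(\kappa)$ and all initial laws, and they spend zero time on the boundary. The same holds for \eqref{uvy}.
\end{lemma}

\begin{proof}
Tightness follows from the linear growth of the coefficients. By Lemma~\ref{lem:low} with $R=L^{-1/2}$, the mean time spent in $\{x_i<L\}$ before time $T$ tends to zero as $L\to0$, uniformly in $n$. On a compact subset of the interior, (F2) applied to the successive passages gives a uniform $L^{d+1}$ bound for the occupation measures. Both estimates pass to limit points. They allow us to replace $b^n$ and $b$ in the martingale problem by one bounded continuous function, with an error that is arbitrarily small for large $n$. We can then pass to the limit. For existence, take $b^n$ to be mollifications of $b$.
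\end{proof}

We call $U$, respectively $V$, \emph{free} while its drift is $\kappa_1$, respectively $\kappa_2$. The \emph{free system} is \eqref{uvy} with these constant drifts. Its three coordinates are independent.

\begin{lemma}[Moves of the free system]\label{lem:free}
There are an integer $m\geq1$ and constants $c_L>0$, $L\geq1$, such that the following hold for the free system.
\begin{enumerate}
\item If $U_0\leq L$, then with probability at least $c_L$ we have $U<2L$ on $[0,2]$ and $U\leq1/4$ on $[1,2]$. The same holds for $V$.
\item Let $\rho'=2^{-j}\rho$ with $j\geq1$. Suppose $Y_0=a-\rho$ and $U_0,V_0\leq L\rho^2$. With probability at least $c_L(\rho'/\rho)^m$, the process $Y$ hits $a-\rho'$ by time $3\rho^2$, at that moment $U,V\leq\rho'^2$, and until then
\[
Y>a-2\rho,\qquad U\vee V<\min\{2L\rho^2,\,8L(a-Y)^2\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), comparison allows us to start at $L$. With positive probability the process hits $1/8$ before time $1$ and before $2L$. From there it stays below $1/4$ for two time units with positive probability.

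For (2), put $\rho_i=2^{-i}\rho$. In step $i$, require $Y$ to go from $a-\rho_i$ to $a-\rho_{i+1}$, avoiding $a-2\rho_i$, in a time between $\rho_i^2$ and $2\rho_i^2$. Require also the events in (1), rescaled by $\rho_i$. They are used with the given $L$ for $i=0$ and with $L=1$ afterwards. By scaling and independence, every step after the first has conditional probability at least $2^{-m}$, for a suitable $m$. Decrease $c_L$ to account for the first step.
\end{proof}

The assumption $\bar\kappa<1$ enters through the next lemma. Put $\alpha=(1-\bar\kappa)/2$.

\begin{lemma}[Returns to the corner]\label{lem:return}
Let $S$ be a square-root process with drift $\bar\kappa+\gamma_t$, where $\gamma\geq0$. Let $0<\delta\leq\alpha/1600$. Suppose that $\E_\sigma\int_\sigma^{\sigma+t}\gamma\leq\delta t$ for all stopping times $\sigma$ and all $t\geq s^2$. Then the time $H$ needed after $\sigma$ to enter $[0,s^2]$ satisfies $\E_\sigma H^\alpha\leq800\alpha^{-2}S_\sigma^\alpha$.
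\end{lemma}

\begin{proof}
Start from a level $x\geq s^2$. Stop when $S$ leaves $(x/2,2x)$, or after time $x$. Rescale so that $x=1$, and call the stopping time $\tau$. We have
\[
\tfrac12(1-\E\tau)\leq\tfrac12\P(\tau<1)\leq\E|S_\tau-1|\leq\E\tau+\delta+2\sqrt{\E\tau},
\]
so $\E\tau\geq1/200$. Since $\bar\kappa+\alpha-1=-\alpha$, It\^o's formula gives
\[
\E S_\tau^\alpha=1+\alpha\,\E\int_0^\tau S_t^{\alpha-1}(\gamma_t-\alpha)\,\dd t
\leq1+2\alpha\delta-\frac{\alpha^2}{400}\leq1-\frac{\alpha^2}{800}.
\]
Repeat this step, at times $\tau_0=\sigma,\tau_1,\dots$, until the first index $\nu$ with $S_{\tau_\nu}\leq s^2$. Then $H^\alpha\leq\sum_{j<\nu}S_{\tau_j}^\alpha$. The claim follows by summing a geometric series.
\end{proof}

\subsection{Choice of parameters and the influence of small cells}\label{sec:par}
With $m$ from Lemma~\ref{lem:free}, set $k=m(2m+5)+4m+4$. Choose an integer $\ell$ with $2\alpha(\ell-2)\geq k+1$, and define
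\begin{equation}\label{par}
s=w^\ell,\qquad r=w^{2m+5}s,\qquad q=w^{4m+3}.
\end{equation}
Note that $r^5<q$. From now on $w$ is sufficiently small, and $B$ is sufficiently large given $w$. Neither choice depends on $n$.

Consider a solution of \eqref{uvy} with drift $b^{n,\pm}$, in the local coordinates of a cell $Q$. Let $\gamma^*$ be the sum of two terms. The first equals $B$ when the process is in a gate or seal of a proper descendant of $Q$. The second equals $B$ when it is in the amplifier of a proper descendant that is not a child. Both vanish otherwise, and only sets used by $b^{n,\pm}$ are counted.

\begin{lemma}\label{lem:input}
For every stopping time $\sigma$ and every $t\geq s^2$,
\[
\E_\sigma\int_\sigma^{\sigma+t}\gamma^*\leq C\,\frac rs\,t=Cw^{2m+5}\,t.
\]
\end{lemma}

\begin{proof}
By (O2), $\gamma^*$ vanishes outside the visits to children. In the coordinates of the child being visited, $\gamma^*\leq b^{n,\pm}_1\1_{\{U\leq8\}}+b^{n,\pm}_2\1_{\{V\leq8\}}$. By Lemma~\ref{lem:low} with $R=e$, each visit contributes at most $Cr^2$ in conditional mean. This includes a visit in progress at time $\sigma$.

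The heat kernel on $\R/s\Z$ at time $t$ is at most $C(s^{-1}+t^{-1/2})$. Hence $Y$ spends mean time at most $Crt/s$ in $s\Z+rJ^*$ during $[\sigma,\sigma+t]$. If $\nu$ is the mean number of visits starting in this period, then $14r^2\nu\leq Crt/s+57r^2$. Since $r^2\leq rt/s$, the lemma follows.
\end{proof}

\subsection{The closed phase}

\begin{prop}\label{prop:closed}
Consider a solution with drift $b^{n,-}$, a cell $Q$ of generation at most $n$, and a visit $[\sigma,\tau]$ to $Q$. In the local coordinates of $Q$, whatever the values of $U_\sigma$ and $V_\sigma$,
\[
\P_\sigma\big(Y_t\in(7,10)\text{ and }V_t<4\text{ for some }t\in[\sigma,\tau]\big)\leq r^5.
\]
\end{prop}

\begin{proof}
We argue by downward induction on the generation. We first introduce two likely events.

Let $G_1$ be the event that the following holds on every subinterval of the visit spent in a gate or the seal of $Q$: the process $Y$ moves by less than $w$, and $V$ drops by less than $4$. By Lemma~\ref{lem:low}, the total time in these sets has mean at most $C/B$. A drop of $V$ there forces a drop of the martingale $\int\1_{\{V\leq8\}}\sqrt{2V}\,\dd W^2$, whose bracket has rate at most $16$. The moduli of continuity of this martingale and of $Y$ show that $\P_\sigma(G_1^c)\to0$ as $B\to\infty$, uniformly. So we may assume $\P_\sigma(G_1^c)\leq r^5/4$.

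Divide $[\sigma,\sigma+1/w]$ into intervals of length $w/2$. Let $G_2$ be the event that $\tau\leq\sigma+1/w$ and that, on each of these intervals, $Y$ oscillates by more than $6w$ while $\int\1_{\{U\leq2\}}\sqrt{2U}\,\dd W^1$ oscillates by less than $1/6$. Gaussian tail and small-ball estimates give $\P_\sigma(G_2^c)\leq Cw^{-2}e^{-c/w}$. This is at most $r^5/4$, because $r$ is a fixed power of $w$.

Suppose that $G_1\cap G_2$ occurs and that $Y_t\in(7,10)$ and $V_t<4$ for some $t\in[\sigma,\tau]$. Let $t_0$ be the last time before $t$ with $Y\in\{-1,11\}$. Then $V<8$ on $[t_0,t]$, for otherwise $V$ would drop from $8$ to $4$ inside the seal. It follows that $Y_{t_0}=-1$, for otherwise $Y$ would cross the rear gate. Thus $Y$ crosses both windows from left to right.

Fix a window and a subinterval of $[t_0,t]$ on which $Y$ crosses it without leaving it. By $G_1$, we have $U<1$ at some moment of the initial crossing of $[z-3w,z-2w]$. Likewise $U>2$ at some moment of the final crossing of $[z+2w,z+3w]$. So there is a time interval on which $U$ climbs from $1$ to $2$, staying in $[1,2]$, while $Y$ stays in the window.

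By $G_2$, this interval has length at most $w$, and the martingale part of $U$ gains less than $1/2$ on it. The drift $\kappa_1$ cannot supply the rest. By (O1) and (O2), the amplifier of a child in this window is therefore used. This is impossible if $Q$ has generation $n$. In earlier generations, it means that children open during two distinct visits, one in each window.

A visit to a child lasts at least $14r^2$ on average. After any stopping time, the mean number of further visits to children before $\tau$ is therefore at most $5r^{-2}$. By induction, each visit sees an opening with conditional probability at most $r^5$. Two such visits occur with probability at most $(5r^3)^2\leq r^5/2$.
\end{proof}

\subsection{The open phase}\label{sec:open}
Call a cell \emph{ready} when $Y=-1$ and $U,V\leq1$ in its local coordinates.

\begin{prop}\label{prop:open}
Consider a solution with drift $b^{n,+}$ and a cell $Q$ of generation at most $n+1$. Suppose $Q$ is ready at a stopping time. Then, with conditional probability at least $q$, it opens within $20$ local time units, and $Y$ stays in $[-2,11]$ until then.
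\end{prop}

\begin{proof}
We again use downward induction. In generation $n+1$, the process $V$ is free while $Y\in J^*$ and $V<2$. Require $Y$ to hit $8$ before $-2$ at a time in $[1,2]$. By Lemma~\ref{lem:free}(1), the cell then opens with probability at least $c\geq q$.

Now let $Q$ have generation at most $n$, and let $z\in\{0,4\}$. We prove the following claim.

\smallskip\noind\textbf{Claim.} \emph{Start at a stopping time with $Y=z-1$ and $U,V\leq1$. With probability at least $cw^{2m+1}$, the process reaches a state with $Y=z+3$ and $U,V\leq1$ within time $7$, while $Y$ stays in $[z-2,z+3]$.}
\smallskip

Apply the claim with $z=0$ and then $z=4$. After that, require $Y$ to go from $7$ to $8$, avoiding $6$, in a time in $[1,2]$, and apply Lemma~\ref{lem:free}(1) to $V$. The cell opens with probability at least $cw^{4m+2}\geq q$. It remains to prove the claim.

Measure time from the start in the claim. Let $T_1$ be the first time a child in the window at $z$ opens. Let $T_2$ be the first time that
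\[
Y\notin(z-2,z+w),\quad\text{or}\quad U\vee V\geq3,\quad\text{or}\quad U\geq1\text{ and }Y\geq z-3w.
\]
Put $T=T_1\wedge T_2$. By (O1) and (O2), before $T$ the total drift in excess of $\bar\kappa$ is at most $\gamma^*$.

Let $(\tilde U,\tilde V)$ agree with $(U,V)$ up to $T$ and evolve freely afterwards, with the same noise. Then $S=\tilde U+\tilde V$ is a square-root process. By Lemma~\ref{lem:input}, it satisfies the hypothesis of Lemma~\ref{lem:return}.

\smallskip\noindent\emph{Step 1: reaching the window.}
Let $(U^0,V^0)$ be the free system with the same start and noise. By Lemma~\ref{lem:free}(2) with $a=z$, $\rho=1$ and $\rho'=w^2$, it performs the move described there with probability at least $cw^{2m}$.

By (F1), $\tilde U-U^0$ and $\tilde V-V^0$ are non-negative submartingales. By Lemma~\ref{lem:input} and Doob's inequality, their sum reaches $w^4$ before time $3$ with probability at most $Cw^{2m+1}$.

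Suppose the free move occurs and the sum stays below $w^4$. Then $\tilde U\vee\tilde V<3$ during the move, and $\tilde U<73w^2$ whenever $Y\geq z-3w$. So $T$ cannot be caused by $T_2$ during the move. Hence, with probability at least $cw^{2m}$, one of two things happens by time $3$. Either $T_1$ occurs before $T_2$, or the process reaches before $T$ a state with
\[
Y=z-w^2,\qquad S\leq4w^4.
\]

\smallskip\noindent\emph{Step 2: repeated attempts.}
Start from such a state and reset the time to zero. Let $T'$ be the minimum of $T$ and the first time that $|Y-z|\geq w/2$. Let $\sigma_1$ be the first time with $S\leq s^2$. Let $\sigma_{j+1}$ be the first such time after $\sigma_j+3s^2$. We show that
\begin{equation}\label{attempt}
\P_{\sigma_j}(T'\leq\sigma_j+3s^2)\geq w^k\qquad\text{on }\{\sigma_j<T'\}.
\end{equation}

The mean time for $Y$ to hit $s\Z-s/4$ is at most $s^2/4$. Also $\E_{\sigma_j}S_{\sigma_j+s^2}\leq3s^2$. By the inequalities of Markov and Doob, with probability at least $1/2$ the process $Y$ hits a point $a-s/4$, with $a\in s\Z$, within time $s^2$ and with $S\leq12s^2$.

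If $T'$ has not yet occurred, then $a$ is the centre of a child. The system is free on $\{a-s/2<y<a-r,\ v<4\}$. By Lemma~\ref{lem:free}(2) with $\rho=s/4$, $\rho'=r$ and $L=192$, this child becomes ready within a further time $s^2$ with probability at least $c(r/s)^m$. By induction, it then opens within time $20r^2\leq s^2$ with probability at least $q$. An opening forces $T'$ to have occurred. Since $c(r/s)^mq=cw^{k-1}$, we obtain \eqref{attempt}.

Take $N=w^{-k-1}$. By \eqref{attempt}, $\P(T'>\sigma_{N+1})\leq e^{-1/w}$. Lemma~\ref{lem:return} and Jensen's inequality give $\E\sigma_1^\alpha\leq Cw^{4\alpha}$ and $\E(\sigma_{j+1}-\sigma_j)^\alpha\leq Cs^{2\alpha}$. By the choice of $\ell$,
\[
\E\sigma_{N+1}^\alpha\leq Cw^{4\alpha}+CNs^{2\alpha}\leq Cw^{4\alpha}.
\]
Therefore $T'\leq w^3$ outside an event of probability at most $Cw^\alpha$.

Outside an event of probability at most $Cw$, we also have $|Y-z|<w/2$ and $S<1$ on $[0,w^3]$. When both hold, $T'=T_1<T_2$.

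Combining Steps 1 and 2, with probability at least $cw^{2m}$ a child opens before $T_2$ and within time $4$ of the start in the claim. At that moment $U<3$.

\smallskip\noindent\emph{Step 3: amplification.}
Use the coordinates of this child, starting at the time it opens. The process $V$ is free while $Y\in(7,10)$ and $V<2$. By Lemma~\ref{lem:free}(1), with probability at least $c$ these bounds hold on $[0,2]$ and the child is open throughout $[1,2]$.

If in addition $U<4r^{-2}$ on $[0,2]$, then $U$ receives drift at least $B$ for one time unit below this level. By Lemma~\ref{lem:low}, this has probability at most $Cr^{-2}/B$, which is negligible for large $B$.

Return to the coordinates of $Q$. With probability at least $c$, within time $2r^2$ we reach a state with $U=4$, $V\leq2r^2$ and $|Y-z|\leq3w/2$.

\smallskip\noindent\emph{Step 4: leaving the window.}
From this state, $Y$ hits $z+4w$ before $z-2w$ and within time $w$, with probability at least $1/12-Cw$. Meanwhile, as long as $2<U<8$ and $V<1$, no gate or seal of $Q$ is met.

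The drift of $U$ is positive, and it equals $\kappa_1$ above the level $4$. So $U$ can leave $(2,8)$ in this period only if its martingale part oscillates by at least $2$. This has probability at most $Cw$. By Lemma~\ref{lem:input} and Doob's inequality, $V$ reaches $1$ first with probability at most $Cw$. Thus, with probability at least $c$, we reach a state with $Y=z+4w$, $U\leq8$ and $V\leq1$.

The system is now free while $Y\in(z+3w,z+3]$ and $V<4$. The process $Y$ hits $z+3w+1$ before $z+3w$ with probability $w$. Given this, the mean time taken is at most $1/3$. It follows that, with probability at least $cw$, the process $Y$ hits $z+3$ before $z+3w$ at a time in $[1,2]$. Lemma~\ref{lem:free}(1), applied to $U$ with $L=8$ and to $V$ with $L=1$, completes the proof of the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:non}}
Start \eqref{uvy} at $(1,1,-1)$. By Lemma~\ref{lem:stab}, solutions with drifts $b^{n,\pm}$ converge along subsequences to laws $\P^\pm$. Both solve \eqref{uvy} with the same drift $b$. Consider the path sets
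\begin{align*}
F&=\{\exists\,t\leq20:\ Y_t\in[8,9],\ V_t\leq1,\ Y_{[0,t]}\subset[-2,11]\},\\
G&=\{\exists\,t\geq0:\ Y_t\in(7,10),\ V_t<4,\ Y_{[0,t]}\subset J^*\}.
\end{align*}
The set $F$ is closed, $G$ is open, and $F\subset G$. Propositions~\ref{prop:closed} and~\ref{prop:open} and the portmanteau theorem give
\[
\P^-(F)\leq\P^-(G)\leq r^5<q\leq\P^+(F).
\]
So the two laws differ, even when stopped at the exit of $Y$ from $J^*$.

Let $d\geq3$. Up to this exit time, $X^3=(Y+5)^2/2$ is a square-root process with drift $1/2$, and it stays at or above $2$. Define the first two components of the drift in \eqref{sde} by $b_i(x_1,x_2,\sqrt{2x_3}-5)$. Let the third be $1/2$ on $\{x_3\geq1\}$ and $\kappa_3$ elsewhere. Give any further coordinates the constant drifts $\kappa_i$ and positive initial values. This drift is time-independent and belongs to $\Ds(\kappa)$. By (F3), the two stopped solutions extend to solutions with different laws.

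Let $d=2$. Under $\P^\pm$, the pair $(W^1,W^2)$ remains a Brownian motion in the filtration $\Fs_t\vee\sigma(Y)$. Hence, for almost every Brownian path $y$, both conditional laws of $(U,V)$ given $Y=y$ solve \eqref{sde} with drift $(t,x)\mapsto b(x_1,x_2,y_t)$. Since $\P^+\neq\P^-$, they differ for a set of paths of positive measure. Any such path gives the required drift. \qed

\section{Proofs of the remaining results}\label{sec:uniq}

Replacing $b_i$ by $b_i\vee\kappa_i$ changes it only where $x_i>\varepsilon$. By Girsanov's theorem, this affects neither uniqueness nor the accessibility of corners. In Sections~\ref{sec:face} and~\ref{sec:plane} we therefore assume that $\kappa_i\leq b_i\leq B$ everywhere, for some constant $B$.

\subsection{Away from the corners: Proof of Theorem~\ref{thm:face}}\label{sec:face}

\begin{lemma}\label{lem:one}
For $d=1$, equation \eqref{sde} is well posed.
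\end{lemma}

\begin{proof}
For a solution $X$, put $F(t,x)=\P(X_t\leq x)$. By (F2), $\partial_xF$ belongs to $L^2([0,T]\times I)$ for every compact $I\subset(0,\infty)$. Apply It\^o's formula to $x\mapsto\int_x^\infty\varphi$, with $\varphi\in C_c^\infty(0,\infty)$. This shows that $F$ is a weak solution of
\begin{equation}\label{pde}
\partial_tF=\partial_x(x\,\partial_xF)-b\,\partial_xF.
\end{equation}

We use the following maximum principle. Let $D$ solve \eqref{pde} on $[t_0,T]$ in this class, with $D(t_0,\cdot)\leq0$. Suppose that $D^+\to0$ as $x\to0$ and as $x\to\infty$, uniformly in $t$. Then $D\leq0$. Indeed, for $\delta>0$ the function $h=(D-\delta)^+$ is supported in a fixed compact subset of $(0,\infty)$. Testing \eqref{pde} with $h$ gives
\[
\frac{\dd}{\dd t}\int h^2=-2\int x(\partial_xh)^2-2\int b\,h\,\partial_xh\leq C_\delta\int h^2,
\]
and hence $h=0$.

Let $D$ be the difference of the distribution functions of two solutions from $x_0$. By (F1), $D\to0$ at both ends of $(0,\infty)$, uniformly on $[t_0,T]$ for every $t_0>0$. If $x_0>0$, this also holds for $t_0=0$, and so $D=0$.

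Suppose $x_0=0$, and put $M(t)=\sup_x|D(t,x)|$. Let $F_0$ be the distribution function of a solution started from $0$ at time $t_0>0$. The maximum principle for $\pm D-M(t_0)F_0$ gives $|D|\leq M(t_0)F_0$ after time $t_0$. Fix $L>0$. By (F1) there is $\theta_L<1$, independent of $t_0$, such that $F_0(2t_0,x)\leq\theta_L$ for $x\leq Lt_0$. For $x\geq Lt_0$, Markov's inequality gives $|D(2t_0,x)|\leq2B/L$. Thus
\[
M(2t_0)\leq\max\{\theta_LM(t_0),\,2B/L\}.
\]
Iterating from time $2^{-j}t$ and letting $j\to\infty$ gives $M(t)\leq2B/L$. Since $L$ is arbitrary, $D=0$.

The argument applies to every starting time, so (F3) gives uniqueness in law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:face}]
Fix a point that is not a corner, say one with $x_2,\dots,x_d>0$. For $j\geq2$, replace $\sqrt{2x_j}$ by a bounded Lipschitz function of $x_j\in\R$ that is bounded away from zero and unchanged near this point. Extend $b$ to $\R_+\times\R^{d-1}$ by reflection. The modified equation has solutions, as in Lemma~\ref{lem:stab}. By (F3), it suffices to prove uniqueness for it.

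Girsanov's theorem removes $b_2,\dots,b_d$. Then $X'=(X^2,\dots,X^d)$ is a function of $W'=(W^2,\dots,W^d)$. The process $W^1$ is a Brownian motion in the filtration $\Fs_t\vee\sigma(W')$. Given $W'$, the coordinate $X^1$ therefore solves the one-dimensional equation with drift $b_1(t,\cdot,X'_t)$. Lemma~\ref{lem:one} determines its conditional law, and hence the law of $X$.

Under \eqref{crit}, each sum $X^i+X^j$ with $i\neq j$ is a square-root process with drift at least $1$. By (F1), it never vanishes if it starts from a positive value.
\end{proof}

\subsection{The planar case: Proof of Theorem~\ref{thm:plane}}\label{sec:plane}
By Theorem~\ref{thm:face}, the process stopped at its first visit $T_0$ to the origin has a unique law $\P_x$. These laws form a strong Markov family. Fix $\lambda>0$. Call a bounded Borel function $f$ \emph{harmonic} in a relatively open subset of $\R_+^2\setminus\{0\}$ if $f(x)=\E_x[e^{-\lambda\tau}f(X_\tau)]$ for every $x$ in the set and every stopping time $\tau$ not exceeding its exit time.

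\begin{lemma}[Harnack inequality up to the faces]\label{lem:harnack}
There is $H<\infty$ such that, for every $\rho\leq1/2$ and every $f\geq0$ harmonic in $\{\rho/4<|x|<4\rho\}$,
\[
\sup_{|x|=\rho}f\leq H\inf_{|x|=\rho}f.
\]
\end{lemma}

\begin{proof}
Rescale so that $\rho=1/2$; this does not increase $\lambda$. Use the coordinates $y_i=\sqrt{2x_i}$ and the Euclidean norm $\|y\|$. The domain becomes $\{1/2<\|y\|<2\}$. In the interior of the quadrant, the process is a Brownian motion with drift at most $C/\delta(y)$, where $\delta(y)=y_1\wedge y_2$.

Let $y_*$ be the midpoint of the unit arc, and take any $a>f(y_*)$. The interior Harnack inequality for operators with bounded lower-order coefficients \cite[Thm.~8.20]{GT} applies uniformly on balls of radius comparable to $\delta(y)$. Chaining such balls gives $C,p>0$ with
\begin{equation}\label{chain}
C^{-1}\delta(y)^pf(y_*)\leq f(y)\leq C\delta(y)^{-p}a
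\qquad\text{if }\tfrac23\leq\|y\|\leq\tfrac32\text{ and }\delta(y)>0.
\end{equation}

Start at a point with $3/4\leq\|y\|\leq5/4$ and $y_1<h$, where $h$ is small. Stop when the first coordinate reaches $h$ or the second has moved by $C_1h$. The mean stopping time is at most $h^2/(2\kappa_1)$. The second coordinate has bounded drift, so its mean absolute displacement is at most $Ch$. For a fixed large $C_1$, the first alternative therefore has probability at least $3/4$. The same holds near the other face. Taking $h$ fixed and using \eqref{chain}, we get $f\geq cf(y_*)$ on the unit arc.

For the upper bound, suppose $f(y)=Ma$ at a point of the unit arc, with $M$ large. Put $h=(2C/M)^{1/p}$. By \eqref{chain}, $f\leq Ma/2$ where $\delta\geq h$, so $\delta(y)<h$. Stopping as above gives
\[
Ma\leq\tfrac12Ma+\tfrac14\sup_{\|y'-y\|\leq2C_1h}f(y').
\]
So $f(y')\geq\frac32Ma$ for some $y'$ within distance $2C_1h$ of $y$. Repeat the argument from $y'$. The distances are bounded by a geometric series, whose sum is below $1/4$ if $M$ exceeds a constant $M_0$. The iteration then never stops, which contradicts the boundedness of $f$. Hence $f\leq M_0a$ on the unit arc. Let $a\downarrow f(y_*)$.
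\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\varphi\geq0$ be continuous, with compact support not containing the origin. Put
\[
G\varphi(x)=\E_x\int_0^{T_0}e^{-\lambda t}\varphi(X_t)\,\dd t.
\]
Fix one such function $\varphi_0\not\equiv0$, and write $f=G\varphi$ and $g=G\varphi_0$. Both are harmonic in a punctured neighbourhood of the origin and vanish at the origin. Moreover $g>0$ elsewhere, because the process leaves the faces and is non-degenerate in the interior.

For small $\rho$, let $M^+(\rho)$ and $M^-(\rho)$ be the supremum and infimum of $f/g$ on $\{|x|=\rho\}$. They are finite by Lemma~\ref{lem:harnack}. By optional stopping, they also bound $f/g$ on $\{0<|x|\leq\rho\}$. Apply the lemma to $g$, to $M^+(4\rho)g-f$ and to $f-M^-(4\rho)g$. With $\omega=M^+-M^-$, we obtain
\[
\omega(4\rho)+\omega(\rho)\leq H^2\big(\omega(4\rho)-\omega(\rho)\big).
\]
Hence $\omega(\rho)\to0$, and $f/g$ has a limit $\Lambda(\varphi)$ at the origin.

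Take any solution from the origin, and put $R\varphi=\E\int_0^\infty e^{-\lambda t}\varphi(X_t)\,\dd t$. Let $\sigma_1,\sigma_2,\dots$ be the successive hitting times of $\{|x|=\rho\}$ separated by visits to the origin. For small $\rho$,
\[
R\varphi=\sum_j\E\big[e^{-\lambda\sigma_j}G\varphi(X_{\sigma_j});\,\sigma_j<\infty\big],
\]
and the same identity holds for $\varphi_0$. Letting $\rho\to0$ gives $R\varphi=\Lambda(\varphi)R\varphi_0$.

The measures $R$ of any two solutions are thus proportional off the origin. By Lemma~\ref{lem:stab}, both have mass $1/\lambda$ there, so they coincide. This holds for every $\lambda>0$, and therefore the marginals from the origin are unique. Splitting at $T_0$ gives the same for every starting point, and (F3) concludes the proof.
\end{proof}

\subsection{The Wright--Fisher case: Proof of Corollary~\ref{cor:wf}}\label{sec:wf}
Existence follows as in Lemma~\ref{lem:stab}. For $R>0$, define
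\[
\omega=R(1+\sqrt{p_K})^{-2},\qquad x_i=\omega p_i\quad(i<K).
\]
This is a diffeomorphism from $\{p_K>0\}$ onto $\{x\in\R_+^{K-1}:|x|<R\}$. With $\theta=\sqrt{p_K}/(1+\sqrt{p_K})$, It\^o's formula gives
\[
\frac{\dd\langle x_i,x_j\rangle}{\dd t}
=2x_ix_j\Big(\frac{\delta_{ij}}{p_i}-(1-\theta)^2+\frac{\theta^2}{p_K}\Big)
=2\omega\,\delta_{ij}x_i.
\]
After the time change $\int\omega\,\dd t$, the process $x$ therefore solves \eqref{sde} with $d=K-1$. Its drift is
\[
b_i=\beta_i+p_i\big(g_0(p_K)+g_1(p_K)\beta_K\big),
\]
where $g_0$ and $g_1$ are smooth on $(0,1]$. The map $\beta\mapsto b$ is an affine bijection, since its linear part is a multiple of the differential of the diffeomorphism. On compact subsets of $\{p_K>0\}$, bounded drifts correspond to bounded drifts, and $b_i-\beta_i=O(p_i)$.

Every point of the simplex lies in such a chart, after relabelling the types. Near that point, an admissible $\beta$ corresponds to a time-independent drift in $\Ds(\kappa/2)$. By (F3) and Theorems~\ref{thm:face} and~\ref{thm:plane}, uniqueness holds if $K\leq3$. For general $K$, it holds until two types vanish together. Under \eqref{crit}, the process $-\log(p_i+p_j)$ is a local supermartingale while $p_i+p_j$ is small. So two types never vanish together when the start is interior.

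Conversely, let $K\geq4$ and, after relabelling, $\kappa_1+\kappa_2<1$. Take the time-independent example of Theorem~\ref{thm:non} in dimension $K-1$. For $R$ large, its two solutions already differ when stopped on leaving $\{|x|<R/2\}$. Transport the stopped solutions to the simplex. On the corresponding compact set, the resulting drift satisfies $\beta_i\geq\kappa_i-Cp_i$ near $\{p_i=0\}$ for $i<K$.

Add $Cp_i$ to $\beta_i$ for $i<K$, and subtract $C(1-p_K)$ from $\beta_K$. This change equals the covariance matrix applied to the vector $(0,\dots,0,-C/(2p_K))$, which is bounded on that set. By Girsanov's theorem, it preserves non-uniqueness. Outside the set, put $\beta_i=2\kappa_i-2p_i\sum_j\kappa_j$. The resulting drift is admissible, and by (F3) the two stopped solutions extend to solutions with different laws. \qed

\end{document}
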